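\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\VF}{\mathfrak V}
\newcommand{\hh}{\mathfrak h}
\newcommand{\sss}{\mathfrak s}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Osh}{\mathrm{Osh}}

\begin{document}

\title{The density property for representations of reductive groups}
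\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Andersén-Lempert theorem for vector fields and automorphisms which commute with a linear action of a reductive group, provided that the multiplicity of each irreducible summand exceeds its dimension. This bound is sharp. For smaller multiplicities we give a criterion, which decides the question for the classical groups acting on tuples of vectors and for the symmetric groups acting on configurations of points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every polynomial vector field on $\C^n$, $n\ge 2$, is a finite sum of complete ones. This discovery of Andersén and Lempert \cite{And,AL} underlies the approximation theory for holomorphic automorphisms; see \cite[Chapter 4]{For} and the survey \cite{FK}. Varolin turned it into a question which can be asked for any geometric structure.

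\begin{definition}[\cite{Var01}]
A Lie algebra of holomorphic vector fields has the \emph{density property} if its complete elements generate a Lie subalgebra which is dense in the compact-open topology.
\end{definition}

We study the structure given by a group of symmetries. Throughout, $G$ is a complex reductive group, possibly finite, and $V$ is a finite-dimensional $G$-module. We say that $V$ has the \emph{$G$-density property} if the Lie algebra of $G$-invariant holomorphic vector fields has the density property. It has the \emph{algebraic $G$-density property} if the Lie algebra of invariant polynomial vector fields is generated by its complete elements. The second property implies the first, by Taylor expansion.

Oka theory has an equivariant version \cite{KLS}, but Andersén-Lempert theory has lacked one. The standard criteria for the density property \cite{KK} require a transitive automorphism group, whereas equivariant automorphisms preserve the fixed point set of every subgroup of $G$. The relative criteria of Kutzschebauch, Leuenberger and Liendo \cite{KLL} apply to singular quotients, but only reach vector fields which vanish to high order along the singular locus. The closest earlier result is also in \cite{KLL}: for cyclic quotients of $\C^2$, whether the complete vector fields generate all vector fields depends on the arithmetic of the weights. We know of no corresponding result for non-abelian groups.

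\begin{definition}
Let $V=V'\oplus V''$ be any decomposition into $G$-submodules, where $V'=0$ is allowed. An \emph{overshear} is an equivariant automorphism of the form
\[
(x',x'')\mapsto\bigl(x',\,a(x')x''+b(x')\bigr),\qquad a(x')\in\GL(V''),\quad b(x')\in V''.
\]
An \emph{overshear field} is an invariant polynomial vector field which takes values in $V''$ and has degree at most one in $x''$.
\end{definition}

The flow of an overshear field solves a linear differential equation. It therefore exists for all times and consists of overshears.

We can now state the equivariant Andersén-Lempert theorem.

\begin{theorem}[Main theorem]\label{main}
Assume that every irreducible $G$-module $W$ which occurs in $V$ occurs more than $\dim W$ times.

Then every invariant polynomial vector field on $V$ is a finite sum of overshear fields. In particular, $V$ has the algebraic $G$-density property.
\end{theorem}

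For the trivial group the hypothesis excludes only the line, and we recover the theorem of Andersén and Lempert. For an abelian group it asks that no weight occurs exactly once. For no value of $\dim W$ can ``more than'' be replaced by ``at least'', as the first case of Corollary~\ref{classical} shows.

To treat smaller multiplicities we introduce an equivariant form of flexibility. Let $A=\C[V]^G$, let $A_+$ be the ideal of invariants vanishing at the origin, and let $\VF$ be the Lie algebra of invariant polynomial vector fields. By Hilbert's finiteness theorem $\VF$ is a finitely generated $A$-module. Hence $\VF/A_+\VF$ has finite dimension, and $A_+\VF$ contains all homogeneous elements of $\VF$ of large degree. Every invariant holomorphic vector field thus has a class in $\VF/A_+\VF$, namely that of any sufficiently long Taylor polynomial.

\begin{definition}
$V$ is \emph{$G$-flexible} if the classes of the complete invariant holomorphic vector fields span $\VF/A_+\VF$.
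\end{definition}

Let $\hh$ be the Lie algebra of invariant linear vector fields and put $\sss=[\hh,\hh]$. We denote by $J\subset A_+$ the ideal generated by the functions $Df$ with $D\in\sss$ and $f\in A$.

\begin{theorem}\label{criterion}
Let $V^G$ be the space of fixed vectors.
\begin{enumerate}
\item If $V^G\neq0$, then $V$ has the $G$-density property if and only if it is $G$-flexible and $\dim V^G\ge2$.
\item If $V^G=0$ and $J=A_+$, then $V$ has the $G$-density property if and only if it is $G$-flexible.
\item Assume that $\dim V^G\ge2$ or $J=A_+$. If the $A$-module $\VF$ is generated by complete vector fields, then $V$ has the algebraic $G$-density property.
\end{enumerate}
\end{theorem}

For the classical series this gives a complete answer.

\begin{corollary}\label{classical}
Let $n,m,p,q\ge1$. Each of the following modules has the algebraic $G$-density property if the stated condition holds. Otherwise it does not even have the $G$-density property.
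\begin{enumerate}
\item $\SL_n$ acting on $m$ vectors: $m\neq n$.
\item $\OO_n$ acting on $m$ vectors: $m\neq1$.
\item $\Sp_{2n}$ acting on $m$ vectors: $m\neq2$.
\item $\GL_n$ acting on $p$ vectors and $q$ covectors: $(p,q)\neq(1,1)$.
\item The symmetric group $S_n$ permuting $n$ points of $\C^m$: $m\neq1$.
\end{enumerate}
\end{corollary}

We do not classify all modules with the $G$-density property. However, on a suitable subset of $V$ two copies of a module already suffice. Let $G\neq\{1\}$, let $W$ be any $G$-module and let $V=W\otimes\C^m$ with $m\ge2$. Define $V^\circ$ as the set of those $x\in V$ whose image in $W\otimes\C^{m-1}$, under some linear surjection $\C^m\to\C^{m-1}$, has a closed orbit and trivial stabilizer.

\begin{theorem}\label{generic}
In this situation there is an ideal $\mathfrak a\subset A$ without zeros on $V^\circ$ such that every element of $\mathfrak a\VF$ is a Lie combination of complete elements of $\VF$.

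If $G$ is finite, $V^\circ$ is the set of all points with trivial stabilizer.
\end{theorem}

The set $V^\circ$ is also dense when $\mathrm{PGL}_n$ acts by conjugation on three or more matrices, since a general pair of matrices generates the matrix algebra.

In Section~\ref{approx} we deduce approximation theorems for equivariant maps. One consequence is the following.

\begin{corollary}\label{dense}
Under the hypothesis of Theorem~\ref{main}, the overshears generate a dense subgroup of the group of equivariant holomorphic automorphisms of $V$.
\end{corollary}

Our results also apply to quotient singularities, with no vanishing condition along the singular locus.

\begin{corollary}\label{quotient}
Let $X$ be either a symmetric power of $\C^m$, $m\ge2$, or a quotient $V/G$ with $G$ finite and $V$ as in Theorem~\ref{main}.

Then the complete algebraic vector fields on $X$ generate the Lie algebra of all algebraic vector fields on $X$.
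\end{corollary}

\begin{proof}
In both cases $X=V/G$, and we may assume that $G$ acts faithfully. All multiplicities are at least two, so $G$ acts freely outside a set of codimension at least two. Hence every vector field on $X$ lifts to an element of $\VF$. Complete elements of $\VF$ descend to complete vector fields on $X$. Now apply Corollary~\ref{classical}(5) or Theorem~\ref{main}.
\end{proof}

\begin{example}
Let $G\subset\SL_2$ be a non-abelian finite group, for instance the binary icosahedral group, and let $V=(\C^2)^3$. Then $V/G$ has a single singular point, at which all vector fields vanish. By Corollary~\ref{quotient} it has the \emph{strong algebraic density property} of \cite{KLL}. It is not toric, because the fundamental group of its smooth locus is $G$.
\end{example}

Section~\ref{large} proves Theorem~\ref{main}. In Sections~\ref{euler} and~\ref{intermediate} we show how to multiply Lie combinations of complete vector fields by invariant functions. The strategy of looking for a module inside this Lie algebra is due to Kaliman and Kutzschebauch \cite{KK}. Obtaining the module structure from brackets with multiples of the Euler vector field is a technique of Ugolini and Winkelmann \cite{UW}. Actions of semisimple groups were used to prove density properties in \cite{TV,DDK}. Section~\ref{small} contains the proofs of Theorem~\ref{criterion}, Corollary~\ref{classical} and Theorem~\ref{generic}.

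We will use two standard facts.

\begin{fact}[\cite{Var99}]\label{shear}
If $\theta$ is a complete vector field and $f$ is a holomorphic function with $\theta(\theta f)=0$, then $f\theta$ is complete.
\end{fact}

\begin{proof}
Along an orbit of $\theta$ the function $f$ is affine in the time $t$, so $f\theta$ corresponds to a vector field $(\alpha t+\beta)\partial/\partial t$ on $\C$.
\end{proof}

\begin{fact}\label{closure}
The closed linear span of the complete invariant holomorphic vector fields is a Lie algebra.
\end{fact}

\begin{proof}
If $\theta,\eta$ are complete and invariant and $\phi_t$ is the flow of $\theta$, then each $\phi_t^*\eta$ is complete and invariant. Its derivative at $t=0$ is $[\theta,\eta]$.
\end{proof}

\section{Preparations}

Let $H$ be the group of equivariant linear automorphisms of $V$. By Schur's lemma $H=\prod_i\GL_{m_i}$, where the $m_i$ are the multiplicities of the irreducible summands. Thus
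\[
\hh\simeq\bigoplus_i\mathfrak{gl}_{m_i},\qquad \sss\simeq\bigoplus_i\mathfrak{sl}_{m_i}.
\]
The Euler vector field $\Theta$, which generates scalar multiplication, is central in $\hh$. It defines gradings
\[
A=\bigoplus_{k\ge0}A_k,\qquad \VF=\bigoplus_{k\ge-1}\VF_k,
\]
with $\Theta f=kf$ on $A_k$ and $[\Theta,v]=kv$ on $\VF_k$. All summands have finite dimension, and $\VF_0=\hh$.

We consider the subspaces
\[
\Osh\subset C\subset L\subset\VF,
\]
where $\Osh$ is spanned by the overshear fields, $C$ is spanned by the complete elements of $\VF$, and $L$ is the Lie algebra generated by $C$. Each of them is stable under $H$. Since $H$ acts locally finitely on $\VF$, each of them is also stable under brackets with $\hh$.

For a $G$-module $W$, let $\Mor_G(V,W)$ be the $A$-module of \emph{covariants}, that is, of equivariant polynomial maps $V\to W$. Suppose that
\begin{equation}\label{decomposition}
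V=U\oplus(W\otimes\C^m)
\end{equation}
for some $G$-modules $U$ and $W$, and write points as $(u,x_1,\dots,x_m)$ with $x_j\in W$. For $F\in\Mor_G(V,W)$ we denote by $F\partial_j\in\VF$ the vector field whose $x_j$-component is $F$ and whose other components vanish. The group $\GL_m$ acts on the second summand of \eqref{decomposition}, as a subgroup of $H$.

\section{Main result for large multiplicities}\label{large}

\begin{lemma}\label{omit}
In the situation of \eqref{decomposition}, let $F\in\Mor_G(V,W)$ be independent of $x_m$, and let $h\in\GL_m$.

Then $(F\circ h)\partial_j\in\Osh$ for $j=1,\dots,m$.
\end{lemma}

\begin{proof}
The field $F\partial_m$ is an overshear field. For $j<m$ let $D=x_m\partial_j\in\hh$. Then
\[
F\partial_j=(DF)\partial_m-[D,F\partial_m].
\]
The covariant $DF$ is linear in $x_m$, so $(DF)\partial_m$ is an overshear field. The bracket lies in $\Osh$ because $\Osh$ is $\hh$-stable. This proves the assertion for $h=1$.

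Pull-back by $h$ preserves $\Osh$, and it maps the span of $F\partial_1,\dots,F\partial_m$ onto the span of the fields $(F\circ h)\partial_j$. The general case follows.
\end{proof}

The next lemma is Weyl's polarization theorem \cite{Weyl}, stated for covariants.

\begin{lemma}\label{weyl}
In the situation of \eqref{decomposition}, assume $m>\dim W$.

Then $\Mor_G(V,W)$ is spanned by the maps $F\circ h$, where $h\in\GL_m$ and $F$ is a covariant independent of $x_m$.
\end{lemma}

\begin{proof}
By the Cauchy formula \cite[Chapter 9]{Pro},
\[
\C[W\otimes\C^m]=\bigoplus_\lambda S_\lambda(W^*)\otimes S_\lambda\bigl((\C^m)^*\bigr),
\]
where $\lambda$ runs over the partitions with at most $\dim W$ parts and $S_\lambda$ is the Schur functor. For each such $\lambda$ the irreducible $\GL_m$-module $S_\lambda((\C^m)^*)$ contains the non-zero subspace $S_\lambda((\C^{m-1})^*)$, and is therefore spanned by its translates. Hence every polynomial map $V\to W$ is a finite sum of maps $F\circ h$ with $F$ polynomial and independent of $x_m$.

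Apply the Reynolds operator of $G$ to this sum. It fixes covariants, commutes with $\GL_m$ and preserves independence of $x_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $V=\bigoplus_iW_i\otimes\C^{m_i}$ with $W_i$ irreducible and $m_i>\dim W_i$. An element of $\VF$ is the sum of its components along the copies of the $W_i$. Each component has the form $F\partial_j$ for a decomposition \eqref{decomposition} with $W=W_i$ and $m=m_i$. By Lemmas~\ref{weyl} and~\ref{omit} it lies in $\Osh$.
\end{proof}

\section{Multiples of the Euler vector field}\label{euler}

In this section and the next, $V$ is an arbitrary $G$-module. We first show that, modulo complete vector fields, a multiple of any element of $\hh$ can be traded for a multiple of $\Theta$.

\begin{lemma}\label{trade}
Let $f\in A_k$ with $k\ge1$, and let $D\in\hh$. Then
\[
fD-\frac1k(Df)\,\Theta\in C.
\]
\end{lemma}

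\begin{proof}
The expression is bilinear in $f$ and $D$. Since $\hh$ is spanned by diagonalizable elements, we may assume that $D$ is diagonalizable on $V$, hence on $A_k$. We may then assume $Df=\mu f$ with $\mu\in\C$. The expression becomes $fD'$ with $D'=D-\frac{\mu}{k}\Theta$. The linear vector field $D'$ is complete and $D'f=0$, so $fD'$ is complete by Fact~\ref{shear}.
\end{proof}

Let $A^\sharp$ be the linear span of the functions $Df$ with $D\in\sss$ and $f\in A$. As $\sss$ is semisimple, $A^\sharp$ is the sum of the non-trivial irreducible $\sss$-submodules of the spaces $A_k$. Writing $A^\sss$ for the subalgebra annihilated by $\sss$, we have
\[
A=A^\sss\oplus A^\sharp,\qquad \sss A^\sharp=A^\sharp,\qquad A^\sss A^\sharp\subset A^\sharp.
\]
Consequently
\begin{equation}\label{J}
J=A^\sharp+A^\sharp A^\sharp.
\end{equation}

\begin{lemma}\label{sharp}
We have $A^\sharp\Theta\subset C$, and $fD\in C$ for all $f\in A$ and $D\in\sss$.
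\end{lemma}

\begin{proof}
Let $S\subset A_k$ be a non-trivial irreducible $\sss$-module, so that $k\ge1$. Put
\[
S_0=\{f\in S: f\Theta\in C\}.
\]
This is a submodule, because $[D,f\Theta]=(Df)\Theta$ and $C$ is $\hh$-stable.

The Lie algebra $\sss$ is spanned by nilpotent elements. Hence some $D\in\sss$ acts on $S$ as a non-zero nilpotent operator. Choose $f\in S$ with $Df\ne0$ and $D^2f=0$. By Fact~\ref{shear} the field $fD$ is complete, so Lemma~\ref{trade} gives $Df\in S_0$. Thus $S_0\neq0$, and irreducibility yields $S_0=S$.

This proves the first assertion. The second follows from the first and Lemma~\ref{trade}, the case of constant $f$ being clear.
\end{proof}

\begin{proposition}\label{Jtheta}
We have $J\Theta\subset L$.
\end{proposition}

\begin{proof}
Let $f\in A^\sharp$, $g\in A_l$ and $D\in\sss$. Then
\[
g\,(Df)\,\Theta=l\,fgD-[f\Theta,gD].
\]
By Lemma~\ref{sharp} the fields $fgD$, $f\Theta$ and $gD$ lie in $C$. So the left hand side lies in $L$. The functions $Df$ span $A^\sharp$, and the assertion follows from \eqref{J}.
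\end{proof}

\section{Intermediate Lie algebras}\label{intermediate}

\begin{theorem}\label{module}
Let $M$ be a Lie algebra with $L\subset M\subset\VF$.

Then $J^2M\subset M$. If $\dim V^G\ge2$ or $J=A_+$, then $M$ is an $A$-submodule of $\VF$.
\end{theorem}

\begin{proof}
Since $\Theta\in M$, the Lie algebra $M$ is graded. We claim that for homogeneous $f\in A_+$ and homogeneous $v\in M$,
\begin{equation}\label{claim}
f\Theta\in L\ \text{ and }\ (vf)\Theta\in L\quad\Longrightarrow\quad fv\in M.
\end{equation}
If $v\in\VF_k$ with $k\neq0$, this follows from
\[
k\,fv=[f\Theta,v]+(vf)\Theta .
\]
If $v\in\VF_0=\hh$, it follows from Lemma~\ref{trade}.

The ideal $J$ is homogeneous, and $vf\in J$ whenever $f\in J^2$. Hence \eqref{claim} and Proposition~\ref{Jtheta} give $J^2M\subset M$. If $J=A_+$, then $A\Theta\subset L$, and \eqref{claim} gives $AM\subset M$.

Now assume $\dim V^G\ge2$. Consider the ideal
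\[
I=\{f\in A: fAM\subset M\},
\]
which contains $J^2$. It is stable under every $v\in M$. Indeed, for $f\in I$, $a\in A$ and $w\in M$,
\[
(vf)\,aw=[v,faw]-f\,(va)\,w-fa\,[v,w]\in M.
\]
Let $c$ be a non-zero invariant linear form on $V$. The invariant linear forms constitute the dual of $V^G$, which is a non-trivial irreducible module over $\mathfrak{sl}(V^G)\subset\sss$. Therefore $c\in J$ and $c^2\in I$. Choose a constant vector field $v$ with value in $V^G$ and $vc=1$. It is complete and invariant, so $v\in M$. Thus $2=v(v(c^2))\in I$, that is, $I=A$.
\end{proof}

\section{Small multiplicities}\label{small}

\subsection{Obstructions}

\begin{lemma}\label{obstruction}
Assume that $\dim V^G=1$, or that $A=\C[q]$ for a homogeneous polynomial $q$ of degree $k\ge1$.

Then $V$ does not have the $G$-density property.
\end{lemma}

\begin{proof}
The complete vector fields on $\C$ are the affine ones, and they form a closed Lie algebra. It therefore suffices to find a continuous homomorphism from the invariant holomorphic vector fields to the vector fields on $\C$ which preserves completeness and has a non-affine field in its image.

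In the first case we restrict to the line $V^G$, to which all invariant vector fields are tangent. Every vector field on this line extends invariantly, since $V^G$ has a $G$-stable complement.

In the second case every invariant holomorphic function is an entire function of $q$. Hence each invariant vector field $\theta$ descends along the surjection $q\colon V\to\C$ to $(\theta q)\,\partial/\partial q$. Integral curves are mapped to integral curves, so completeness is preserved. The field $q\Theta$ descends to $kq^2\,\partial/\partial q$.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Assertion (3) is Theorem~\ref{module} with $M=L$.

Let $\mathcal L$ be the closed span of the complete invariant holomorphic vector fields. By Fact~\ref{closure} it is the closure of the Lie algebra which they generate. It is stable under the action of the unit circle by scalars, so it contains the homogeneous Taylor components of each of its elements. Put $M=\mathcal L\cap\VF$. Then $L\subset M\subset\VF$, and $V$ has the $G$-density property if and only if $M=\VF$.

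The map which assigns to a vector field its class in $\VF/A_+\VF$ is continuous and has finite rank. Hence $\mathcal L$, $M$ and the span of the complete fields all have the same image. Thus $V$ is $G$-flexible if and only if
\begin{equation}\label{nakayama}
M+A_+\VF=\VF .
\end{equation}
In particular the $G$-density property implies $G$-flexibility. It also excludes $\dim V^G=1$, by Lemma~\ref{obstruction}.

Conversely, assume \eqref{nakayama}, and assume that $\dim V^G\ge2$ or $J=A_+$. By Theorem~\ref{module}, $M$ is a graded $A$-submodule of $\VF$. Induction on $k$ in \eqref{nakayama} gives $\VF_k\subset M$ for all $k$.
\end{proof}

\begin{example}
Flexibility is a real restriction. Let $S_n$, $n\ge3$, act on $V=\C^n\oplus\C$ by permuting the first $n$ coordinates, so that $\dim V^G=2$. Invariant vector fields are tangent to the hyperplanes $z_i=z_j$. Along a general orbit of a complete one, the function $(z_1-z_3)/(z_2-z_3)$ is therefore entire and omits $0$ and $1$. By Picard's theorem it is constant. But this function is not annihilated by the invariant field $\sum_{i\le n}z_i^2\,\partial/\partial z_i$. So $V$ does not have the $G$-density property and is not $G$-flexible.
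\end{example}

\subsection{The classical groups}

\begin{proof}[Proof of Corollary~\ref{classical}]
In the cases (1)--(4) we use the first fundamental theorems of invariant theory \cite{Weyl,Pro}. The algebra $A$ is generated by the $n\times n$ determinants, the scalar products, the symplectic products, or the pairings of vectors with covectors, respectively. A covariant with values in a copy of $W$ is the same as an invariant on $V\oplus W^*$ which is linear in the last variable. The same theorems therefore show that $\VF$ is generated over $A$ by linear vector fields, and these are complete.

For the excluded values of $m$ or $(p,q)$, the algebra $A$ has a single generator and Lemma~\ref{obstruction} applies. For $\SL_n$ with $m<n$ and for $\Sp_{2n}$ with $m=1$ we have $J=A_+=0$. In the remaining cases the generators of $A$ span the dual of
\[
\Lambda^n\C^m\ \ (m>n),\qquad S^2\C^m\ \ (m\ge2),\qquad \Lambda^2\C^m\ \ (m\ge3),\qquad \C^p\otimes\C^q\ \ (pq\ge2).
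\]
Each of these is a non-trivial irreducible module over the subalgebra $\mathfrak{sl}_m$, respectively $\mathfrak{sl}_p\oplus\mathfrak{sl}_q$, of $\sss$. Hence $J=A_+$, and Theorem~\ref{criterion}(3) applies.

In case (5) we have $V=\C^n\otimes\C^m$ and $\dim V^G=m$, so $m=1$ is excluded by Lemma~\ref{obstruction}. Let $m\ge2$, and write points of $V$ as $(z_1,\dots,z_n)$ with $z_i\in\C^m$. A covariant $V\to\C^n$ is determined by its first component, which is a polynomial symmetric in $z_2,\dots,z_n$. The algebra of such polynomials is generated by the coordinates of $z_1$ and the sums $\sum_{i\ge2}P(z_i)$ with $P\in\C[\C^m]$; see \cite{Weyl}. Since
\[
\sum_{i\ge2}P(z_i)=\sum_{i\ge1}P(z_i)-P(z_1),
\]
it is generated as an $A$-module by the polynomials in $z_1$. These are spanned by powers of linear forms. So $\Mor_G(V,\C^n)$ is generated over $A$ by the maps
\[
(z_1,\dots,z_n)\mapsto\bigl(\ell(z_1)^k,\dots,\ell(z_n)^k\bigr),\qquad 0\neq\ell\in(\C^m)^*,\quad k\ge0 .
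\]
Each of them is a $\GL_m$-translate of a covariant which depends only on the first of the $m$ copies of $\C^n$. Lemma~\ref{omit} shows that $\Osh$ generates the $A$-module $\VF$. Again Theorem~\ref{criterion}(3) applies.
\end{proof}

\begin{remark}
The excluded modules in (2)--(4) are $G$-flexible and have $V^G=0$. Hence the hypothesis $J=A_+$ cannot be dropped from Theorem~\ref{criterion}(2).
\end{remark}

\subsection{Points with trivial stabilizer}

\begin{proof}[Proof of Theorem~\ref{generic}]
Let $\mathfrak a=\{f\in A: f\VF\subset L\}$. This is a $\GL_m$-stable ideal. Given $x\in V^\circ$, we have to find an element of $\mathfrak a$ which does not vanish at $x$. After applying an element of $\GL_m$ we may assume that $x=(x',x_m)$, where $x'=(x_1,\dots,x_{m-1})$ has a closed orbit and trivial stabilizer.

Then $x$ has a closed orbit and trivial stabilizer as well. By Luna's slice theorem \cite{Luna}, the quotient map $V\to\operatorname{Spec}A$ is a principal $G$-bundle over a neighborhood of the image of $x$. Let $\mathfrak m\subset A$ be the ideal of invariants vanishing at $x$. It follows that $\mathfrak m\,\C[V]$ is the ideal of the orbit $Gx\simeq G$, and that evaluation at $x$ is an isomorphism
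\[
\VF/\mathfrak m\VF\longrightarrow V .
\]

Every equivariant map from the closed orbit $Gx'\simeq G$ to $W$ extends to a covariant on $W\otimes\C^{m-1}$. So the covariants independent of $x_m$ take all values at $x$. By Lemma~\ref{omit}, $\Osh$ maps onto $\VF/\mathfrak m\VF$. Nakayama's lemma gives $a\in A$ with
\[
a(x)\neq0,\qquad a\VF\subset A\cdot\Osh\subset AL .
\]
By Theorem~\ref{module} we have $aJ^2\subset\mathfrak a$.

It remains to see that $x$ is not a zero of $J$. Suppose that it is. For $f\in A$ and $h\in\SL_m$ we have $f\circ h-f\in A^\sharp$, so all invariants are constant on $\SL_m x$. Hence $\SL_m x\subset Gx$. For $j<m$ we may thus write $(x',x_m+x_j)=gx$ with $g\in G$. Since $g$ fixes $x'$, it is trivial, and $x_j=0$. Therefore $x'=0$ has stabilizer $G\neq\{1\}$, a contradiction.

Finally let $G$ be finite, and let $x$ have trivial stabilizer. For each $g\neq1$, the vectors $c\in\C^m$ for which $g$ fixes $\sum_jc_jx_j$ form a proper linear subspace. For general $c$ the point $\sum_jc_jx_j$ therefore has trivial stabilizer. All orbits are closed, so $x\in V^\circ$.
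\end{proof}

\section{Approximation of equivariant maps}\label{approx}

Let $K$ be a maximal compact subgroup of $G$. We obtain an equivariant form of the theorem of Forstnerič and Rosay \cite{FR}. Only $K$-equivariance is assumed, so the domains may be bounded.

\begin{theorem}\label{isotopy}
Let $\Omega\subset V$ be a $K$-invariant open set, and let $\Phi_t\colon\Omega\to V$, $t\in[0,1]$, be a smooth isotopy of injective $K$-equivariant holomorphic maps starting at the inclusion. Assume that every $\Omega_t=\Phi_t(\Omega)$ is Stein and Runge in $V$, and that one of the following holds:
\begin{enumerate}
\item $V$ has the $G$-density property.
\item $V$ is as in Theorem~\ref{generic}, and $\Omega_t\subset V^\circ$ for all $t$.
\end{enumerate}

Then $\Phi_1$ is a locally uniform limit of $G$-equivariant holomorphic automorphisms of $V$. Under the hypothesis of Theorem~\ref{main}, these can be chosen to be finite compositions of overshears.
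\end{theorem}

\begin{proof}
The vector field $X_t=(\partial_t\Phi_t)\circ\Phi_t^{-1}$ is holomorphic and $K$-invariant on $\Omega_t$. Any such vector field is a locally uniform limit of elements of $\VF$. To see this, approximate it by polynomial fields and average over $K$. The averages are $G$-invariant because $K$ is Zariski dense in $G$.

In case (1) it follows that $X_t$ is a limit of Lie combinations of complete invariant vector fields. In case (2) let $a_1,\dots,a_r$ generate $\mathfrak a$. They have no common zero on the Stein manifold $\Omega_t$, so $\sum_ia_ig_i=1$ for some holomorphic functions $g_i$ on $\Omega_t$. After averaging we may take the $g_i$ to be $K$-invariant. Approximating each $g_iX_t$ by elements of $\VF$ exhibits $X_t$ as a limit of elements of $\mathfrak a\VF\subset L$. So the same conclusion holds.

The rest is the usual argument \cite[Sections 4.8 and 4.9]{For}. Subdividing $[0,1]$, we approximate $\Phi_1$ on a given compact set by a composition of short-time flows of finitely many of the fields $X_t$. We replace these fields by Lie combinations of complete invariant ones. Wherever it is defined, the flow of such a combination is a locally uniform limit of compositions of flows of the complete fields involved. All these flows are $G$-equivariant automorphisms of $V$. In the situation of Theorem~\ref{main} the complete fields can be taken to be overshear fields.
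\end{proof}

\begin{proof}[Proof of Corollary~\ref{dense}]
Let $\Phi$ be an equivariant automorphism. Then $\Phi(0)\in V^G$ and $d\Phi_0\in H$. Equivariant affine automorphisms are overshears, with $V'=0$. We may therefore assume that $\Phi(0)=0$ and $d\Phi_0=\mathrm{id}$. Now apply Theorem~\ref{isotopy} with $\Omega=V$ and $\Phi_t(x)=t^{-1}\Phi(tx)$.
\end{proof}

There is also a real version. Real overshears are known as affine coupling maps in the theory of normalizing flows, where equivariant couplings were considered in \cite{BBK}.

\begin{corollary}
Let $K$ be a compact Lie group and let $E=\bigoplus_iW_i\otimes\R^{m_i}$ be a finite sum, where the $W_i$ are real $K$-modules and $m_i>\dim_\R W_i$.

Then every equivariant diffeomorphism of $E$ is a limit of compositions of real analytic overshears, uniformly on compact sets together with all derivatives.
\end{corollary}

\begin{proof}
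Lemmas~\ref{omit} and~\ref{weyl} hold over $\R$ with the same proofs. So every invariant polynomial vector field on $E$ is a sum of real overshear fields. By the Weierstrass theorem and averaging, the invariant polynomial fields are dense among the invariant smooth fields in the $C^\infty$-topology.

As in the preceding proof, we may assume that the diffeomorphism is joined to the identity by the smooth equivariant isotopy $t^{-1}\Phi(tx)$. We conclude as in the last step of the proof of Theorem~\ref{isotopy}. That approximation scheme converges with all derivatives, as one sees by applying it to the prolongations of the vector fields to jet spaces.
\end{proof}

\begin{thebibliography}{DDK10}

\bibitem[And90]{And}
E.~Andersén, \emph{Volume-preserving automorphisms of $\C^n$}, Complex Variables Theory Appl. \textbf{14} (1990), 223--235.

\bibitem[AL92]{AL}
E.~Andersén and L.~Lempert, \emph{On the group of holomorphic automorphisms of $\C^n$}, Invent. Math. \textbf{110} (1992), 371--388.

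\bibitem[BBK21]{BBK}
A.~J. Bose, M.~Brubaker and I.~Kobyzev, \emph{Equivariant finite normalizing flows}, arXiv:2110.08649.

\bibitem[DDK10]{DDK}
F.~Donzelli, A.~Dvorsky and S.~Kaliman, \emph{Algebraic density property of homogeneous spaces}, Transform. Groups \textbf{15} (2010), 551--576.

\bibitem[For17]{For}
F.~Forstnerič, \emph{Stein manifolds and holomorphic mappings}, second edition, Springer, 2017.

\bibitem[FK22]{FK}
F.~Forstnerič and F.~Kutzschebauch, \emph{The first thirty years of Andersén-Lempert theory}, Anal. Math. \textbf{48} (2022), 489--544.

\bibitem[FR93]{FR}
F.~Forstnerič and J.-P. Rosay, \emph{Approximation of biholomorphic mappings by automorphisms of $\C^n$}, Invent. Math. \textbf{112} (1993), 323--349.

\bibitem[KK08]{KK}
S.~Kaliman and F.~Kutzschebauch, \emph{Criteria for the density property of complex manifolds}, Invent. Math. \textbf{172} (2008), 71--87.

\bibitem[KLS21]{KLS}
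F.~Kutzschebauch, F.~Lárusson and G.~W. Schwarz, \emph{Gromov's Oka principle for equivariant maps}, J. Geom. Anal. \textbf{31} (2021), 6102--6127.

\bibitem[KLL15]{KLL}
F.~Kutzschebauch, M.~Leuenberger and A.~Liendo, \emph{The algebraic density property for affine toric varieties}, J. Pure Appl. Algebra \textbf{219} (2015), 3685--3700.

\bibitem[Lun73]{Luna}
D.~Luna, \emph{Slices étales}, Mém. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem[Pro07]{Pro}
C.~Procesi, \emph{Lie groups. An approach through invariants and representations}, Springer, 2007.

\bibitem[TV00]{TV}
Á.~Tóth and D.~Varolin, \emph{Holomorphic diffeomorphisms of complex semisimple Lie groups}, Invent. Math. \textbf{139} (2000), 351--369.

\bibitem[UW22]{UW}
R.~Ugolini and J.~Winkelmann, \emph{The density property for vector bundles}, arXiv:2209.05763.

\bibitem[Var99]{Var99}
D.~Varolin, \emph{A general notion of shears, and applications}, Michigan Math. J. \textbf{46} (1999), 533--553.

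\bibitem[Var01]{Var01}
D.~Varolin, \emph{The density property for complex manifolds and geometric structures}, J. Geom. Anal. \textbf{11} (2001), 135--160.

\bibitem[Wey39]{Weyl}
H.~Weyl, \emph{The classical groups. Their invariants and representations}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
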